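\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Differentiability and sharp asymptotics of the distance exponent for $\frac1{|x-y|^{2d}}$ long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In long-range percolation on $\Z^d$ with all nearest-neighbor edges present and connection probabilities asymptotic to $\beta|u-v|^{-2d}$, graph distances grow with an exponent $\theta(d,\beta)$. B\"aumler showed that $\theta$ is continuous and strictly decreasing in $\beta$, and that $\theta(1,\beta)=1-\beta+o(\beta)$. We prove that, in every dimension, $\theta$ is continuously differentiable on $(0,\infty)$ with strictly negative derivative. We also prove that $1-\theta\sim\kappa_d\beta^{2/(d+1)}$ as $\beta\to0$, where $\kappa_d$ is given by a last-passage problem, and that $\theta\sim2d\log2/\log\beta$ as $\beta\to\infty$.
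\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge1$ and $\beta\ge0$. Join $u,v\in\Z^d$ by an edge whenever $\|u-v\|_\infty=1$, and join all other pairs independently with probability
\[
1-\exp\Big(-\beta\int_{u+[0,1)^d}\int_{v+[0,1)^d}|x-y|^{-2d}\,dx\,dy\Big).
\]
We call this the lattice model and write $D$ for its graph distance. If the power $2d$ is replaced by $s$, distances are polylogarithmic for $d<s<2d$ \cite{Bis} and linear for $s>2d$ \cite{Ber}. For $s=2d$ and $\beta>0$, Ding and Sly \cite{DS} (for $d=1$) and B\"aumler \cite[Theorem 1.1]{B1} (for all $d$) found an exponent $\theta=\theta(\beta)\in(0,1)$ such that
\begin{equation}\label{eq:theta}
\E_\beta D(0,x)\asymp|x|^{\theta}.
\end{equation}
The following facts about the function $\theta$ were known.
\begin{itemize}
\item It is continuous and strictly decreasing \cite[Theorems 1.1 and 1.2]{B2}.
\item As $\beta\to0$, one has $\theta=1-\beta+o(\beta)$ for $d=1$, and $\theta\le1-c\beta$ for all $d$ \cite[Theorem 1.3 and Section 3]{B2}.
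\item For $\beta\ge2$, one has $c/\log\beta\le\theta\le C/\log\beta$ \cite[Theorem 1.2]{B1}.
\end{itemize}

\subsection{Main results}

We strengthen all three statements, in every dimension.

\begin{theorem}\label{thm:C1}
The function $\theta$ is continuously differentiable on $(0,\infty)$, and $\theta'(\beta)<0$ for every $\beta>0$.
\end{theorem}

For small $\beta$, the answer involves a directed model. Take a Poisson process of points $(t,z,v)\in\R\times\R^{d-1}\times\R^d$ with intensity $|v|^{-2d}\one\{v\cdot e_1>0,\ 2^{-n}\le|v|<1\}$, and put
\[
H_n(x)=\sup\Big\{\sum_{i=1}^kv_i\cdot e_1-\sum_{i=0}^k\frac{|z_{i+1}-z_i|^2}{2(t_{i+1}-t_i)}\Big\}.
\]
The supremum is over $k\ge0$ and Poisson points with $0=t_0<t_1<\dots<t_k<t_{k+1}=x$, where $z_0=z_{k+1}=0$.

\begin{theorem}\label{thm:small}
The limit $\kappa_d=\lim_{n\to\infty}\frac1{n\log2}\sup_{x>0}\frac{\E H_n(x)}x$ exists in $(0,\infty)$, and
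\[
\theta(\beta)=1-(\kappa_d+o(1))\,\beta^{\frac2{d+1}}\qquad\text{as }\beta\to0.
\]
\end{theorem}

For $d=1$ all points can be collected, so $\E H_n(x)=xn\log2$ and $\kappa_1=1$, as in \cite{B2}. For $d\ge2$ the theorem gives $\theta'(0)=-\infty$, so Theorem \ref{thm:C1} cannot be extended to $\beta=0$.

\begin{theorem}\label{thm:large}
As $\beta\to\infty$, one has $\theta(\beta)=\frac{2d\log2}{\log\beta}\big(1+O((\log\beta)^{-1/2})\big)$.
\end{theorem}

We do not prove that $\theta$ is smooth or analytic, since the proof of Theorem \ref{thm:C1} does not give the rates that a second derivative would require. The exact values of $\theta(\beta)$, and of $\kappa_d$ for $d\ge2$, also remain unknown.

\subsection{The continuous model}\label{sec:model}

We use the continuous model of \cite{DS,DFH1}, and let the parameter depend on the edge length as in \cite{B2}. Fix $0<\beta_-\le\beta_+<\infty$. A \emph{profile} is a measurable function $b:[1,\infty)\to[\beta_-,\beta_+]$. Under $\p_b$, let $\cE$ be the Poisson process of \emph{edges} $\{x,y\}\subset\R^d$ of length $|x-y|\ge1$ in which the mean number of edges between disjoint sets $U,U'$ is $\int_U\int_{U'}\one_{\{|x-y|\ge1\}}b(|x-y|)|x-y|^{-2d}\,dx\,dy$.

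A \emph{path} is a finite sequence of straight \emph{walks} and of \emph{jumps} along distinct edges. Its \emph{cost} is the total length of its walks. It \emph{visits} the points of its walks and the endpoints of its jumps. When concatenating paths, we erase loops without comment. Let $T(x,y)$ be the least cost of a path from $x$ to $y$, and let $T_r(x,y)$ be the least cost when only edges shorter than $r$ may be used. A superscript $+e$ or $-e$ means that the edge $e$ is added or removed.

The expected number of sequences of $k$ edges that a path from $0$ of cost at most $t$ can use is at most $(Ct^d)^k/(dk)!$. Hence geodesics exist, and $\int\p(T(0,x)\le t)\,dx<\infty$.

\subsection{Notation}

Balls $B(x,r)$ are open and Euclidean, $\hat u=u/|u|$, and $|e|$ is the length of an edge. For $r\ge1$, the \emph{$r$-cubes} are $Q_v=Q_v^r=r(v+[0,1]^d)$, $v\in\Z^d$, and $U_v$ is the open cube of side $3r$ concentric with $Q_v$. Let $G_r$ be the graph on $\Z^d$ in which $u\sim v$ if $\|u-v\|_\infty=1$ or if an edge joins $Q_u$ to $Q_v$. By scaling, $G_r$ lies stochastically between the lattice models with parameters $\beta_-$ and $\beta_+$. An \emph{animal} is a finite connected subset of $G_r$ containing $0$. A family $(\xi_v)$ of variables or events is \emph{$M$-local} if $\xi_v$ is determined by the edges with an endpoint in $\bigcup_{\|w-v\|_\infty\le M}Q_w$.

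Given $N$, we write $T=T(0,Ne_1)$ and $\nabla_e=T^{-e}-T$. We choose a geodesic $\gamma$ from $0$ to $Ne_1$ measurably, and let $Z_r$ be the animal of $r$-cubes that it visits. Unless stated otherwise, constants $c,C$ depend only on $d$, $\beta_\pm$ and their subscripts.

\subsection{Related work}

Russo's formula and an interpolation between two parameters, one scale at a time, are the tools of \cite{B2}. We start from the same place, and add a law of large numbers along geodesics for the terms of Russo's formula. Attracting a geodesic by a local modification goes back to van den Berg and Kesten \cite{BK}. Ding, Fan and Huang \cite{DFH1}, following Gwynne and Miller \cite{GM}, did this with long edges in their construction of the scaling limit, and they excluded ties between its geodesics in \cite{DFH2}. We do not use the scaling limit. Cerf and Dembin \cite{CD} proved Lipschitz continuity of the time constant of Bernoulli percolation. B\"aumler and Hutchcroft \cite{BH} constructed distance exponents for general self-similar quotients of the line.

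The power $2/(d+1)$ occurs for dilute first-passage percolation with shortcuts of a single size, as studied by Basdevant, Gou\'er\'e and Th\'eret \cite{BGT}. Variational problems similar to $H_n$ appear in \cite{BT}, and logarithmic accumulation over scales appears in \cite{GGN,OPW}. Biskup and Krieger \cite{BiKr} studied large $\beta$ for $d<s<2d$.

\section{Technical preliminaries}

We use the Mecke formula, the Harris--FKG inequality and Russo's formula for finite Poisson processes as in \cite{LP}.

\begin{lemma}\label{lem:russo}
Let the profile equal $u$ on $[s,2s)$ and be fixed elsewhere. Then $\E T$ is absolutely continuous in $u$, with $u\frac d{du}\E T=-\E\sum_{e\in\cE:\,s\le|e|<2s}\nabla_e$.
\end{lemma}

\begin{proof}
If only edges inside $B(0,j)$ may be used, the derivative is the integral of $\E[T^{+e}-T]$ against the intensity with $u=1$. Since $|T^{+e}-T|\le2s\one\{T(0,e)\le N\}$, dominated convergence lets us send $j\to\infty$ in the integrated formula. Then apply the Mecke formula.
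\end{proof}

The next lemma is a version of the estimates for connected sets in \cite{B1,B2}.

\begin{lemma}\label{lem:animal}
Let $(\xi_v)$ be nonnegative and $M$-local with $\E e^{\xi_v}\le2$, and put $k=2(2M+1)^d$. With $C_d$ depending only on $d$,
\[
\p\Big(\sum_{v\in Z}\xi_v\ge t\text{ for some animal $Z$ of size }n\Big)\le(C_d(1+\beta_+))^ne^{-t/(3k)}.
\]
In particular, $\E\sum_{v\in Z}\xi_v\le C_M\E|Z|$ for every random animal $Z$.
\end{lemma}

\begin{proof}
The edges between a given pair of cubes influence at most $k$ of the variables. Finner's generalized H\"older inequality \cite{Fin} therefore gives $\E\prod_{v\in Z}e^{\xi_v/k}\le\prod_{v\in Z}(\E e^{\xi_v})^{1/k}\le2^n$ for a fixed set $Z$ of size $n$. Let $p_{uv}=\p(u\sim v)$. The probability that a given tree on $Z$ is present and that $\sum_Z\xi_v\ge t$ is thus at most $(2^ne^{-t/k})^{1/3}\prod p_{uv}^{2/3}$, where the product runs over the edges of the tree. These products sum to at most $(4\sum_{v\ne0}p_{0v}^{2/3})^n$ over all trees of size $n$ containing $0$, and the series converges because $4d/3>d$. Summing the resulting bound over $n$ shows that $\sup_Z(\sum_Z\xi_v-C_M|Z|)$ has an exponential tail, which gives the last claim.
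\end{proof}

A \emph{passage} at $v$ is a path that visits $Q_v$ and has both ends outside $U_v$. Let $X_v=X_v^r$ be the infimum of the costs of passages. Any passage can be trimmed so that only its two ends lie outside $U_v$. Hence $(X_v)$ is $1$-local. Also $X_v>0$ almost surely, since finitely many edges meet $U_v$ and their endpoints are distinct. Each point lies in at most $3^d$ of the sets $U_v$, so every path $\sigma$ satisfies
\begin{equation}\label{eq:passage}
\sum X_v\le3^d\cost(\sigma),
\end{equation}
where the sum is over the cubes visited by $\sigma$, except for at most $2\cdot3^d$ cubes near its ends.

\begin{lemma}\label{lem:peierls}
There are $c_0,C_0,n_0$, depending only on $d$, with the following property. Suppose that $\p(X_0^r<\ell)\le p_0:=(2+\beta_+)^{-C_0}$ and $n\ge n_0$. Then, with probability at least $1-2e^{-n}$, every path that visits $k\ge n$ of the $r$-cubes, including $Q_0$, costs at least $c_0k\ell$. In particular, $\E|Z_r|\le\E T/(c_0\ell)+C$.
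\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:animal} to $\xi_v=\log(1/p_0)\one\{X_v<\ell\}$. For large $C_0$, with probability at least $1-e^{-k}$, at least half the cubes of every animal of size $k$ have $X_v\ge\ell$. Sum over $k\ge n$ and use \eqref{eq:passage}.
\end{proof}

\begin{corollary}\label{cor:theta}
For $b\equiv\beta$ and $N\ge1$, one has $\E T(0,Ne_1)\asymp N^{\theta(\beta)}$.
\end{corollary}

\begin{proof}
We may assume that $N$ is an integer. The distance $D$ from $0$ to $Ne_1$ in $G_1$ satisfies $T\le C(D+1)$ and $D\le|Z_1|$. Use \eqref{eq:theta} and Lemma \ref{lem:peierls} with $r=1$.
\end{proof}

Let $\pi(\rho,L,t)$ be the probability that a path of cost at most $t$, with all edges shorter than $\rho$, leads from $B(0,\rho)$ to $B(0,L)^c$. Put $\pi_*(L,t)=\p(T(0,B(0,L)^c)\le t)$.

\begin{lemma}\label{lem:split}
For $R\ge K\ge2$ and $0<\eta<1$,
\[
\p(X_0^R<t)\le C_d(1+\beta_+)K^d\big(\pi(R/K,R/2,t)+\pi_*(\eta R,t)+\eta\big).
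\]
\end{lemma}

\begin{proof}
Take a trimmed passage of cost less than $t$. If all its edges are shorter than $R/K$, cover $Q_0$ by $C_dK^d$ balls of radius $R/K$; this gives the first term. Otherwise some edge $f$ with $|f|\ge R/K$ has an endpoint $x\in U_0$ with $T^{-f}(x,U_0^c)\le t$. The expected number of such edges is at most $C_d\beta_+(K/R)^d\int_{U_0}\p(T(x,U_0^c)\le t)\,dx$. Bound the integrand by $1$ within distance $\eta R$ of the boundary, and by $\pi_*(\eta R,t)$ elsewhere.
\end{proof}

\section{Asymptotic behavior of $\theta(\beta)$ for small $\beta$}

In this section $b\equiv\beta$, and constants depend only on $d$. We extend $\cE$ to all positive lengths, so that its law is invariant under dilations. The distance $T$ still uses only edges of length at least $1$. Fix $n\ge2$, assume that $\beta$ is small in terms of $n$, and put
\[
\zeta=\beta^{\frac2{d+1}},\qquad R=2^n,\qquad L=n^3,\qquad\nu=n^{\frac{d-1}{d+1}}.
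\]
An edge is \emph{short} if its length lies in $[1/R,1)$. Let $T'$ be the distance that uses only short edges, and define
\[
G(u)=|u|-T'(0,u),\qquad F(x)=\E G(xe_1/\zeta),\qquad g=F(L)/L.
\]
We will show that each block of $n$ scales shortens distances by a proportion $\zeta(g+o(n))$.

\subsection{The gain from a block of scales}

The function $h(u)=|u|-u\cdot e_1=\frac12|u||\hat u-e_1|^2$ is nonnegative and subadditive. Consider a path from $0$ to $\ell e_1$ of cost at most $\ell$, and let $S$ be the total length of its jumps. Its steps $y$, walks and jumps together, satisfy
\begin{equation}\label{eq:steps}
\sum|y|\le\ell+S,\qquad\sum h(y)\le S.
\end{equation}
We also use the elementary bounds
\begin{align}
\int_{S^{d-1}}e^{-a|\omega-e_1|^2}\,d\omega&\le Ca^{-(d-1)/2}\qquad(a>0),\label{eq:sphere}\\
|u|+|u'|-|u+u'|&\ge\tfrac14\min(|u|,|u'|)\,|\hat u-\hat u'|^2.\label{eq:angle}
\end{align}

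\begin{lemma}\label{lem:count}
Let $\ell=x/\zeta$. There is $\xi\ge0$ with $\E e^\xi\le2$ such that the edges of every $T'$-geodesic from $0$ to $\ell e_1$ satisfy
\[
S\le C(n\nu x+\xi),\qquad\sum|e|^2\le C(\nu x+\xi),\qquad\sum1\le CR(\nu x+\xi).
\]
Since $G(\ell e_1)\le S$, it follows that $g\le Cn\nu$.
\end{lemma}

\begin{proof}
Put $\eps=1/(8n)$ and $B=C'\nu$. For $r\in\{2^{-1},\dots,2^{-n}\}$, let $\xi_r$ be the supremum of
\[
k-\frac1r\sum_{i=1}^k\big(\eps h(p_i-p_{i-1})+B\zeta|p_i-p_{i-1}|\big),
\]
where $k\ge0$, $p_0=0$, and $p_1,\dots,p_k$ are endpoints of distinct edges with lengths in $[r,2r)$. By the Mecke formula and \eqref{eq:sphere}, for large $C'$,
\[
\E e^{\xi_r}\le\sum_{k\ge0}\big(C\beta\,\eps^{-(d-1)/2}(B\zeta)^{-(d+1)/2}\big)^k\le2.
\]
By convexity, $\xi=\sum_rr\xi_r$ also satisfies $\E e^\xi\le2$. Suppose that the geodesic has $k_r$ edges with lengths in $[r,2r)$. As $B\zeta\le\eps$, \eqref{eq:steps} gives $rk_r\le S/(4n)+Bx+r\xi_r$. Since $S\le2\sum_rrk_r$, we obtain $S\le4nBx+4\xi$, and then $rk_r\le2Bx+2\xi$. The other two bounds follow by summing over $r$.
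\end{proof}

\begin{lemma}\label{lem:conc}
There is $t_0=t_0(d)\in(0,1)$ such that $\log\E e^{t(G(u)-\E G(u))}\le Ct^2(\nu\zeta|u|+1)$ for $0\le t\le t_0$.
\end{lemma}

\begin{proof}
We use the entropy method as in \cite{BLM}. Wu's inequality \cite{Wu} bounds $\operatorname{Ent}(e^{tG})$ by the integral of $\E[e^{tG}(ze^z-e^z+1)]$ against the intensity measure, where $z=t(G^{+f}-G)\ge0$ is the effect of adding the edge $f$. The bracket is at most $z^2e^z/2$. By the Mecke formula,
\[
\operatorname{Ent}(e^{tG})\le\tfrac12t^2\,\E[e^{tG}V],\qquad V=\sum_{f\in\cE}(G-G^{-f})^2.
\]
Only edges on a geodesic contribute to $V$, each at most $|f|^2$. So Lemma \ref{lem:count} gives $\log\E e^{cV}\le C(\nu\zeta|u|+1)$. The variational formula for entropy gives $\E[e^{tG}cV]\le\operatorname{Ent}(e^{tG})+\E e^{tG}\log\E e^{cV}$. For $t^2\le c$ we conclude that
\[
\frac d{dt}\frac{\log\E e^{tG}}t=\frac{\operatorname{Ent}(e^{tG})}{t^2\,\E e^{tG}}\le C(\nu\zeta|u|+1),
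\]
and it remains to integrate.
\end{proof}

The next lemma turns concentration into a rate of convergence, in the spirit of \cite{Ale}.

\begin{lemma}\label{lem:rate}
For all $x>0$, one has $F(x)\le(g+C)x$.
\end{lemma}

\begin{proof}
Let $x\ge1$, $\Lambda=1/\zeta$ and $\ell=x\Lambda$. On a $T'$-geodesic from $0$ to $2\ell e_1$, let $p$ be the first point outside $B(0,\ell-1)$, and let $p'$ be the last point outside $B(2\ell e_1,\ell-1)$. Then $|p|\le\ell$, so $p$ comes no later than $p'$, and
\[
G(2\ell e_1)\le[\ell-T'(0,p)]+[\ell-T'(p',2\ell e_1)].
\]
We bound the first bracket; the second is symmetric. Fix a maximal $\sqrt\Lambda$-separated subset $\mathcal N$ of the sphere of radius $\ell+\Lambda$, and take $q\in\mathcal N$ within distance $\sqrt\Lambda$ of $(\ell+\Lambda)\hat p$. Then
\[
|q-p|^2=(|q|-|p|)^2+|p||q||\hat q-\hat p|^2\le(\Lambda+2)^2,\qquad h(q)\le1+6h(p)\le1+6S.
\]
With $\eps=1/(nx)$, it follows that
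\[
\ell-T'(0,p)\le G(q)+2\le3+6\eps S+\max_{q'\in\mathcal N}\big(G(q')-\eps h(q')\big).
\]
Take $t=t_0/\sqrt x$. Since $h(q')=|q'-(\ell+\Lambda)e_1|^2/(2(\ell+\Lambda))$, we have $\sum_{q'}e^{-t\eps h(q')}\le C(x/(t\eps))^{d/2}$. By Lemma \ref{lem:conc}, the expected maximum is at most $F(x+1)+C\sqrt x(\log(nx)+\nu)$. Also $\eps\E S\le C\nu$. Therefore
\[
F(2x)\le2F(x+1)+Cnx^{2/3}.
\]
Iterating along $x_k=2+2^k(L-2)$ gives $2^{-k}F(x_k)\le F(L)+CnL^{2/3}$. As $F$ is nonnegative and superadditive, $\sup_xF(x)/x=\lim_kF(x_k)/x_k\le(gL+CL)/(L-2)\le g+C$.
\end{proof}

\begin{lemma}\label{lem:directed}
For fixed $n$ and $x$, one has $F(x)\to\E H_n(x)$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Write each short edge as $\{p,p+v\}$ with $v\cdot e_1>0$ and $p=(p_1,p_\perp)$, and map it to $(t,z,v)=(\zeta p_1,\sqrt\zeta p_\perp,v)$. Since $\zeta^{(d+1)/2}=\beta$, the image is the Poisson process that defines $H_n$. This couples all values of $\beta$. A path from $0$ to $xe_1/\zeta$ with jumps $v_i$ and walks $u_i$ gains $\sum v_i\cdot e_1-\sum h(u_i)$ over the straight walk. For $u=(t/\zeta,z/\sqrt\zeta)+O(1)$, the value $h(u)$ tends to $|z|^2/(2t)$ if $t>0$, and to $\infty$ if $t<0$.

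If we keep only the finitely many points with $|t|+|z|\le A$, the expected maximal gain therefore converges to its directed counterpart, by dominated convergence. By \eqref{eq:steps}, the points of a geodesic satisfy $|t|\le x+\zeta S$ and $|z|^2\le2S(x+\zeta S)$. Since $G\le S$, Lemma \ref{lem:count} shows that the effect of the restriction on $F(x)$ vanishes as $A\to\infty$, uniformly in $\beta$. For $H_n$, use monotone convergence.
\end{proof}

\subsection{The proof of Theorem \ref{thm:small}}

\begin{proof}[Proof of Theorem \ref{thm:small}]
\textbf{Part (A): a lower bound on $1-\theta$.} Put $\ell=L/\zeta$, $Q=C'nR\nu L$ and $\rho_k=Q^{-k}$. Start with a straight walk of length $n\ell$. At step $k\ge0$, cut each walk into pieces of length $\ell\rho_k$ and one remainder. Replace each full piece by a geodesic for the edges with lengths in $[\rho_k/R,\rho_k)$. These edges are independent of the earlier steps.

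Let $c_k$, $w_k$ and $f_k$ be the expected cost, number of walks and number of full pieces before the replacement. Then $c_k/(\ell\rho_k)-w_k\le f_k\le c_k/(\ell\rho_k)$. By scaling and Lemma \ref{lem:count},
\[
c_{k+1}=c_k-f_k\ell\rho_k\zeta g\ge c_k/2,\qquad w_{k+1}\le w_k+CR\nu Lf_k.
\]
For large $C'$, induction gives $w_k\le c_k/(n\ell\rho_k)$, and hence $c_{k+1}\le(1-(1-\frac1n)\zeta g)c_k$. After $k$ steps, only edges of length at least $Q^{-k}$ have been used, so $Q^{-k}\E T(0,Q^kn\ell e_1)\le c_k$. Corollary \ref{cor:theta} yields
\begin{equation}\label{eq:smallA}
(1-\theta)(n\log2+C\log n)\ge(1-\tfrac1n)\zeta g.
\end{equation}

\textbf{Part (B): an upper bound on $1-\theta$.} Consider a route from $0$ to $Ne_1$ that makes jumps $v_1,\dots,v_k$ along distinct edges of length at least $1$. Let $u_0,\dots,u_k$ be the displacements across the gaps before, between and after these jumps. Let $\widehat G$ be the maximum of $\sum_i(|u_i|-\cost(\sigma_i))$ over edge-disjoint paths $\sigma_i$ with short edges that bridge the gaps. For fixed gaps and $t=t_0$,
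\begin{equation}\label{eq:BK}
\E e^{t\widehat G}\le\prod_i\E e^{tG(u_i)}\le\prod_iCe^{t(g+C_1\nu)\zeta|u_i|}.
\end{equation}
The second inequality follows from Lemmas \ref{lem:conc} and \ref{lem:rate}. The first is of BK type. To prove it, restrict to a bounded region, in which short edges have intensity $\mu$. Give each $\sigma_i$ a private Poisson process of intensity $a\mu$. Add a common process of intensity $(1-a)\mu$, each edge of which may be used by one path only. The increase of $e^{t\widehat G}$ caused by a new common edge is the maximum over $i$ of the increases caused by giving that edge to $\sigma_i$, and so it is at most their sum. By Russo's formula the expectation increases in $a$. Compare $a=0$ with $a=1$, and let the region grow.

Let $Y_i=(|u_{i-1}|+|u_i|-|u_{i-1}+v_i+u_i|)_+$ and $\chi=(g+C_1\nu+K)\zeta\le\frac12$, where $K=K(d)\ge1$ is chosen below. Let $\Xi$ be the supremum over all routes of $\widehat G-\chi\sum|u_i|-\frac14\sum Y_i$. We claim that $\E\Xi$ is bounded above uniformly in $N$. By the Mecke formula and \eqref{eq:BK},
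\begin{equation}\label{eq:transfer}
\E e^{t\Xi}\le\sum_{k\ge0}\int\prod_{i=0}^kCe^{-tK\zeta|u_i|}\prod_{i=1}^k\beta|v_i|^{-2d}e^{-tY_i/4}\,du_0\,dv_1\cdots du_{k-1}\,dv_k,
\end{equation}
where $|v_i|\ge1$. Put $w(u)=1+(\zeta|u|)^{-(d-1)/2}$. Since $(y-|v|)_+\ge y/|v|-1$ for $|v|\ge1$, the bounds \eqref{eq:angle} and \eqref{eq:sphere} give
\[
\int_{S^{d-1}}e^{-tY_i/4}\,d\hat u_i\le C\Big(\frac{|v_i|}{\min(|u_{i-1}|,|u_i|)}\Big)^{\frac{d-1}2}\le C(\zeta|v_i|)^{\frac{d-1}2}w(u_{i-1})w(u_i).
\]
Integrating over $|u_i|$ and $v_i$ as well, we find
\[
\iint Ce^{-tK\zeta|u_i|}\beta|v_i|^{-2d}e^{-tY_i/4}w(u_i)\,du_i\,dv_i\le\frac{C'\beta\,\zeta^{\frac{d-1}2-d}}Kw(u_{i-1})=\frac{C'}Kw(u_{i-1}).
\]
Choose $K\ge2C'$. In \eqref{eq:transfer}, drop the exponentials containing $u_k$, integrate out $v_k$, insert $w(u_{k-1})\ge1$, and apply the last bound for $i=k-1,\dots,1$. The $k$-th term is at most $C_\beta2^{-k}$, which proves the claim.

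Now bridge the gaps of a route by straight walks. Skipping all odd-numbered jumps with $Y_i>0$, or all even-numbered ones, shows that $T(0,Ne_1)\le\sum|u_i|-\frac12\sum Y_i$. Hence every path from $0$ to $Ne_1$ with edges of length at least $1/R$ costs at least
\[
\sum|u_i|-\widehat G\ge(1-\chi)\sum|u_i|-\tfrac14\sum Y_i-\Xi\ge(1-\chi)T(0,Ne_1)-\Xi.
\]
By scaling, $R^{-1}\E T(0,RNe_1)\ge(1-\chi)\E T(0,Ne_1)-C_\beta$. Corollary \ref{cor:theta} gives $R^{\theta-1}\ge1-\chi$, that is,
\begin{equation}\label{eq:smallB}
(1-\theta)\,n\log2\le-\log\big(1-(g+C_1\nu+K)\zeta\big).
\end{equation}

\textbf{Part (C): conclusion.} By Lemmas \ref{lem:count} and \ref{lem:directed}, $g$ tends to $g_n=\E H_n(L)/L\in(0,\infty)$ as $\beta\to0$. So \eqref{eq:smallA} and \eqref{eq:smallB} give, for every $n\ge2$,
\[
\frac{(1-1/n)g_n}{n\log2+C\log n}\le\liminf_{\beta\to0}\frac{1-\theta}\zeta\le\limsup_{\beta\to0}\frac{1-\theta}\zeta\le\frac{g_n+C\nu}{n\log2}.
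\]
Taking $n=2$ shows that the two middle terms are positive and finite, so $g_n=O(n)$. Since $\nu=o(n)$, both equal $\lim_ng_n/(n\log2)$. Finally, $g_n\le\sup_x\E H_n(x)/x\le g_n+C$ by Lemmas \ref{lem:rate} and \ref{lem:directed}.
\end{proof}

\section{Asymptotic behavior of $\theta(\beta)$ for large $\beta$}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $b\equiv\beta=\beta_+$ is large, and constants depend only on $d$. By \cite[Lemma 2.3]{B1}, $\theta\le\log\Lambda(n)/\log n$ for every $n\ge2$, where $\Lambda(n)-1$ is the largest expected distance between two vertices in the graph induced on $\{0,\dots,n-1\}^d$. Two such vertices are adjacent except with probability $\exp(-c\beta n^{-2d})$. For $n=\lfloor(\beta/\log^2\beta)^{1/(2d)}\rfloor$ we get $\Lambda(n)\le2+1/\beta$, and the upper bound follows.

For the lower bound, put $k=\lceil e^{\sqrt{\log\beta}}\rceil$ and $V(j)=\E|\{x\in\Z^d:D(0,x)\le j\}|$. We split a lattice path at its longest edge, as in \cite{Tra}. The BK inequality gives
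\[
\p(D(0,x)\le j)\le C\beta(j/|x|)^{2d}\sum_{i<j}V(i)V(j-1-i).
\]
Since $\sum_x\min(1,A|x|^{-2d})\le C\sqrt A$ for $A\ge1$, we get $V(j)\le C_1\sqrt\beta\,j^{d+1/2}\max_{i<j}\sqrt{V(i)V(j-1-i)}$. By induction, $V(j)\le(j+1)^\sigma$ for $j\le k$, where $2^\sigma=C_1\sqrt\beta\,k^{d+1/2}$. A path that leaves $B(0,L)$ in $k$ steps uses an edge of length at least $L/k$, so
\begin{equation}\label{eq:exit}
\p\big(D(0,B(0,L)^c)\le k\big)\le C\beta(k+1)^\sigma(k/L)^d.
\end{equation}

Suppose that $\p(X_0^r<\ell)\le p_0$. Apply Lemma \ref{lem:split} with
\[
t=c_0k\ell,\qquad K=C_2k,\qquad\eta=\beta^{-C_3},\qquad R=Qr,\qquad Q=\beta^{C_4}(k+1)^{\sigma/d}.
\]
For large $C_2$, a path as in the definition of $\pi(R/K,R/2,t)$ visits more than $k$ of the $r$-cubes. Lemma \ref{lem:peierls} and \eqref{eq:exit} therefore give
\[
\pi(R/K,R/2,t)\le CQ^de^{-k},\qquad\pi_*(\eta R,t)\le2e^{-k}+C\beta(k+1)^\sigma\big(k/(\eta Q)\big)^d.
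\]
Note that $\log Q=O((\log\beta)^{3/2})=o(k)$. Choosing first $C_3$ and then $C_4$ large, we obtain $\p(X_0^{Qr}<c_0k\ell)\le p_0$ and $\pi_*(Qr,c_0k\ell)\le\frac12$. Iterating from $r=1$ gives $\E T(0,Q^je_1)\ge c_\beta(c_0k)^j$. By Corollary \ref{cor:theta}, $\theta\ge\log(c_0k)/\log Q$. As $\sigma=\frac{\log\beta}{2\log2}+O(\sqrt{\log\beta})$, this is the required bound.
\end{proof}

\section{Differentiability of the distance exponent}

From now on, scales are powers of two that are at least $1$, and all estimates are uniform over profiles. For scales $s\le N$, let $W$ be the set of edges with lengths in $[s,2s)$, and put
\[
a_b(s,N)=\frac{\E_b\sum_{e\in W}\nabla_e}{\E_bT}.
\]
By Lemma \ref{lem:russo}, this is the response of $-\log\E T$ to a relative change of the intensity at scale $s$. The main step is the following.

\begin{proposition}\label{prop:local}
For every $\eps>0$ there are $K$ and $h>0$ such that $|a_b(s,N)-a_{b'}(s,N)|\le\eps$ whenever $N\ge Ks$, $b=b'$ on $[1,s)$, and $\|b-b'\|_\infty\le h$.
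\end{proposition}

To prove it, we cut $\gamma$ at its edges of length at least $r$. To each piece we attach a vector, consisting of its cost and its contribution to $\sum_W\nabla_e$. The sum of the norms of these vectors decreases in $r$. It decreases by a definite amount whenever their direction is far from deterministic. So at some scale $r$ not much larger than $s$, the direction is nearly deterministic, and it determines $a_b(s,N)$.

\subsection{Uniform bounds for the mixed measures}

For a closed cube $Q$ of side $r$, let $\Delta(Q)$ be its diameter with respect to paths inside $Q$ with edges shorter than $r$. Write $\Delta_v=\Delta_v^r=\Delta(Q_v^r)$. Let $\|Y\|_\psi=\inf\{t>0:\E e^{|Y|/t}\le2\}$ and $m(r)=\|\Delta_0^r\|_\psi$. Note that $m(r)$ depends only on the restriction of $b$ to $[1,r)$.

For a fixed constant profile, estimates like the following are in \cite{B1,DFH1}. We need them uniformly, and prove them in Section \ref{sec:aux}.

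\begin{proposition}\label{prop:uniform}
There is $\alpha>0$ such that the following hold uniformly over profiles and scales.
\begin{itemize}
\item[(a)] $cK^\alpha\le m(Kr)/m(r)\le CK$ for $K\ge1$, and this ratio is $o(K)$ as $K\to\infty$.
\item[(b)] $\E\exp(\lambda\Delta_0^r/m(r))\le C_\lambda$ for every $\lambda>0$.
\item[(c)] For fixed $\eta>0$, both $\p(X_0^r\le\delta m(r))$ and $\pi_*(\eta r,\delta m(r))$ tend to $0$ as $\delta\to0$.
\item[(d)] $\E T\asymp m(N)$, and $m(r)\E|Z_r|\le C\E T$ for $r\le N$.
\end{itemize}
\end{proposition}

We refer to these as (a)--(d). Let $J_v$ be the number of edges of length at least $r$ with an endpoint in $Q_v^r$. It is Poisson with bounded mean.

\begin{lemma}\label{lem:rare}
Let $r\le N$, and let $(F_v)$ be $M$-local events of probability at most $p$. Then
\[
\E\sum_{v\in Z_r}\big(\Delta_v+m(r)(1+J_v)\big)\one_{F_v}\le\eps_M(p)\,\E T,
\]
where $\eps_M$ is bounded and $\eps_M(p)\to0$ as $p\to0$.
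\end{lemma}

\begin{proof}
Let $\xi_v$ be $\lambda/m(r)$ times the summand. By (b) and Cauchy--Schwarz, $\E e^{\xi_v}\le2$ for any given $\lambda$ if $p$ is small enough. The same holds for all $p$ if $\lambda$ is small. Apply Lemma \ref{lem:animal} and (d).
\end{proof}

Since $\gamma$ is a geodesic, the cost that it spends in $Q_v$ is at most $\Delta_v$. So the lemma also bounds the cost spent in cubes where $F_v$ occurs.

\subsection{The segments of a geodesic}

The \emph{$r$-segments} of $\gamma$ are the pieces left after removing its jumps of length at least $r$. Each is a geodesic for both $T$ and $T_r$. By Lemma \ref{lem:rare},
\begin{equation}\label{eq:number}
\E\,\#\{r\text{-segments}\}\le C\,\E T/m(r)\qquad(r\le N).
\end{equation}

\begin{lemma}\label{lem:UI}
For every $\eps>0$ there are $\lambda$ and $L$ such that, for $s\le N$ and $\tau=\lambda m(s)$,
\begin{equation}\label{eq:trunc}
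\E\sum_{e\in W}\nabla_e\one\{\nabla_e>\tau\}\le\eps\,\E T,
\end{equation}
and, for $r\ge2s$ and every random family $\mathcal S$ of $r$-segments,
\begin{equation}\label{eq:costcount}
\tau\,\E\sum_{\sigma\in\mathcal S}|\sigma\cap W|\le\eps\,\E T+L\,\E\sum_{\sigma\in\mathcal S}\big(\cost(\sigma)+m(s)\big).
\end{equation}
Moreover, $a_b(s,N)\le C$.
\end{lemma}

\begin{proof}
Let $B_v$ be the closed cube of side $8s$ concentric with $Q_v^s$. Let $H_v$ be the event that $T(0,B_v)+T(B_v,Ne_1)+\tau$ is less than the cost of every path from $0$ to $Ne_1$ that avoids $B_v$. It does not depend on the edges inside $B_v$, so it is independent of $\Delta(B_v)$. On $H_v\cap\{\Delta(B_v)\le\tau\}$, the path $\gamma$ visits $B_v$. Thus $\sum_v\p(H_v)\le C\E|Z_s|$ for large $\lambda$.

Suppose that $e$ has an endpoint in $Q_v^s$, that $s\le|e|<2s$, and that $T-T^{+e}>\tau$. Then $H_v$ occurs and $T-T^{+e}\le\Delta(B_v)$. By the Mecke formula, the left side of \eqref{eq:trunc} is at most $C\E|Z_s|\,\E[\Delta(B_0)\one\{\Delta(B_0)>\tau\}]$. For large $\lambda$, (a), (b) and (d) give \eqref{eq:trunc}. Since $\nabla_e=0$ for edges not on $\gamma$, \eqref{eq:trunc} and \eqref{eq:number} imply $a_b\le C$.

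For \eqref{eq:costcount}, use the events $F_v=\{J_v>L'\}\cup\{X_v<m(s)/L'\}$ at scale $s$. By (c) and Lemma \ref{lem:rare}, jumps that start in cubes where $F_v$ occurs contribute at most $\eps\E T$ if $L'$ is large. By \eqref{eq:passage}, a segment $\sigma$ visits at most $3^d(2+L'\cost(\sigma)/m(s))$ other cubes, and at most $L'$ jumps from $W$ start in each.
\end{proof}

Fix $\lambda$ and put $\tau=\lambda m(s)$. Constants may now depend on $\lambda$. For $r\ge2s$, define
\[
A_r(x,y)=\sum_{e\in W}\min\big(T_r^{-e}(x,y)-T_r(x,y),\tau\big),\qquad V_r=(T_r,A_r)\in[0,\infty)^2.
\]
Given $M$, call $(x,y)$ \emph{confined} if every path from $x$ with edges shorter than $r$ and cost at most $T_r(x,y)+\tau$ stays in $B(x,Mr)$. For a Borel set $I\subseteq[0,\infty)^2$, let $\cP(I)$ be the set of confined pairs with $V_r(x,y)\in I$. Whether $(x,y)\in\cP(I)$ is determined by the edges shorter than $r$ with an endpoint in $B(x,Mr)$. Define the finite measure
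\[
\Pi_r(I)=r^{-d}\int\p\big((0,y)\in\cP(I)\big)\,dy.
\]
We apply these notions to a segment through its pair of endpoints.

\begin{lemma}\label{lem:typical}
For every $\eps>0$ there are $M$, $\delta>0$ and $K$ with the following property. If $r\ge Ks$, $N\ge Kr$ and $\Pi_r(I)\le\delta$, then each of these families of $r$-segments has expected total cost at most $\eps\E T$:
\begin{itemize}
\item[(i)] the segments that are not confined;
\item[(ii)] the segments in $\cP(I)$;
\item[(iii)] the confined segments $\sigma$ with $A_r(\sigma)\ne\sum_{e\in\sigma\cap W}\min(\nabla_e,\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose $K$ last, so we may assume $\tau\le m(r)$.

(i) At scale $R=Mr$, put $\Sigma_v=\sum_{\|w-v\|_\infty\le1}\Delta_w^R$. Let $F_v$ be the event that some path that starts in $U_v$, has edges shorter than $r$, and costs at most $\Sigma_v+\tau$, reaches distance $R/2$ from its start. These events are $2$-local. By Lemma \ref{lem:peierls} and (c), except with probability $CM^de^{-cM}$, reaching this distance costs at least $cMm(r)$. By (a), $\E\Sigma_v=o(M)m(r)$. Hence $\p(F_v)\to0$ as $M\to\infty$.

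Suppose that an $r$-segment visits $p\in Q_v$ and that $F_v$ fails. A geodesic between two points of $U_v$ costs at most $\Sigma_v$, so the segment cannot leave $B(p,R/2)$ in either direction. Thus it costs at most $\Sigma_v$ and is confined. Lemma \ref{lem:rare} at scale $R$ proves (i) for large $M$.

(ii) The first and the last segment, if confined, have expected cost at most $C_Mm(r)$, which is negligible for large $K$. If any other segment in $\cP(I)$ visits $Q_v^r$, then two distinct edges of length at least $r$ have endpoints $x$ and $y$ such that $(x,y)\in\cP(I)$ and $x$ is within distance $Mr$ of $Q_v$. This event is $(2M+1)$-local. By the Mecke formula its probability is at most $CM^d\delta$. Apply Lemma \ref{lem:rare} with $\delta$ small.

(iii) Put $g(x,y)=T-T(0,x)-T(y,Ne_1)$. Call an oriented edge $f=(x,y)$ \emph{critical} if $|f|\ge r$ and $|g(x,y)|\le\tau$ in the configuration $\cE\setminus\{f\}$. We first show that a segment $\sigma$ as in (iii) lies within distance $2Mr$ of an endpoint of a critical edge.

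Every $e\in\sigma$ satisfies $\nabla_e\le T_r^{-e}(\sigma)-T_r(\sigma)$. So for some $e\in\sigma\cap W$ this inequality is strict and $\nabla_e<\tau$. Take an optimal path from $0$ to $Ne_1$ that avoids $e$. We may assume that it follows $\gamma$, except for one excursion that uses no edge of $\gamma$. If the excursion bypasses one of the two edges $f$ bounding $\sigma$, then $0\le\nabla_f\le\tau$, and $f$ is critical. Otherwise both ends of the excursion lie on $\sigma$, and by the strict inequality it uses an edge of length at least $r$. The first such edge is not on $\gamma$, so its value of $g$ lies in $[-\tau,0]$. By confinement it starts within distance $Mr$ of the start of $\sigma$.

Let $Z'$ be the set of $v\in Z_r$ for which $Q_v$ is within distance $2Mr$ of an endpoint of a critical edge. For any $\Lambda$, the total cost in (iii) is at most $\Lambda m(r)|Z'|+\sum_{v\in Z_r}\Delta_v\one\{\Delta_v>\Lambda m(r)\}$. By Lemma \ref{lem:rare}, it suffices to prove that
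\begin{equation}\label{eq:ties}
m(r)\E|Z'|/\E T\to0\qquad\text{as }K\to\infty.
\end{equation}
We adapt the usual proof that thin annuli in doubling length spaces have small volume, see \cite{Buc}. We treat the starting points $x$ of critical edges; the points $y$ are symmetric.

For a scale $\rho\le r/4$, put $t_\rho=\delta'm(\rho)$. Call $x$ \emph{good} if no path from $x$ of cost at most $t_\rho$ leaves $B(x,\rho)$, and every $\eta\rho$-cube $Q$ meeting $B(x,2\rho)$ has $\Delta(Q)\le t_\rho/4$. Given $p>0$, use (c) to choose $\delta'$, and then (a) to choose a dyadic $\eta<1$, so that a fixed point is good with probability at least $1-p$. We consider only scales with $\eta\rho\ge1$ and $t_\rho\ge4\tau$.

Suppose that $x\notin B(0,\rho)$ is good and $|g(x,y)|\le\tau$. Follow a geodesic from $x$ towards $0$ for cost $t_\rho$, reaching $x'\in B(x,\rho)$. Every $x''\in B(x',\eta\rho)$ has $T(x',x'')\le t_\rho/2$, and hence $g(x'',y)\in I_\rho:=[t_\rho/4,2t_\rho]$. Define a measure on $\R$ by
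\[
\mu(\cdot)=\iint_{|x-y|\ge r/2}\p(g(x,y)\in\cdot\,)\,|x-y|^{-2d}\,dx\,dy.
\]
Average over $x''\in B(x,2\rho)$ and use the Mecke formula. The expected number of critical edges $f=(x,y)$ for which $x$ is good in $\cE\setminus\{f\}$ is then at most $C+C\eta^{-d}\mu(I_\rho)$, where the first term accounts for $x\in B(0,\rho)$.

An added edge with $g>0$ lies on every geodesic. So $\mu((0,\infty))\le C\E T/m(r)$, by the Mecke formula and \eqref{eq:number}. By (a), the number of admissible scales $\rho$ with pairwise disjoint intervals $I_\rho$ tends to infinity with $K$. We choose among them the one that minimizes $\mu(I_\rho)$. The good endpoints then contribute $o(1)$ to the ratio in \eqref{eq:ties}.

Finally, consider the event that some edge $f$ with $|f|\ge r$ has an endpoint within distance $2Mr$ of $Q_v$ that is not good in $\cE\setminus\{f\}$. It is $C_M$-local and has probability at most $C_Mp$. By Lemma \ref{lem:rare}, its contribution to the ratio vanishes as $p\to0$. This proves \eqref{eq:ties}.
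\end{proof}

\subsection{Inserting prescribed segments}

Part (ii) of Lemma \ref{lem:typical} says that unlikely segments are rare on $\gamma$. We now prove a converse.

\begin{lemma}\label{lem:insert}
For all $M$ and $\delta>0$ there are $K$ and $c>0$ with the following property. Let $r\ge2s$, $N\ge Kr$ and $\Pi_r(I_1),\Pi_r(I_2)\ge\delta$. Consider the edges $f$ of $\gamma$ such that $r\le|f|<Kr$, $\nabla_f\ge m(r)$, and the $r$-segments before and after $f$ lie in $\cP(I_1)$ and $\cP(I_2)$ respectively. Their expected number is at least $c\,\E T/m(r)$.
\end{lemma}

\begin{proof}
Call a confined pair $(x,y)$ \emph{isolated} if no edge of length at least $r$ has an endpoint in $B(x,Mr)$. Then every $T$-geodesic from $x$ to $y$ uses only edges shorter than $r$. Let $Y_i(x)$ be the volume of the set of $y$ for which $(x,y)$ is an isolated pair in $\cP(I_i)$. Then $Y_i(x)\le C(Mr)^d$ and $\E Y_i(x)\ge\delta e^{-CM^d}r^d$. The correlation of $Y_i(x)$ and $Y_i(x')$ tends to zero on this scale as $|x-x'|/r\to\infty$, since the only edges on which both depend are those joining the two balls.

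For a scale $\rho\ge Mr$ and a number $\Theta\ge2m(r)$, call $Q_v^\rho$ \emph{good} if
\[
\int_{Q_v^\rho}Y_i(x)\,dx\ge r^{2d}\quad(i=1,2),\qquad\sum_{\|w-v\|_\infty\le2}\Delta_w^\rho\le\Theta/100.
\]
These events are $2$-local. By Chebyshev's inequality and (b), their probability is as close to $1$ as we like if first $\rho/r$ and then $\Theta/m(\rho)$ are large constants. By Lemma \ref{lem:rare}, we can arrange that $\gamma$ spends an expected cost of at most $\E T/20$ in cubes that are not good.

Parametrize $\gamma$ by cost. By Lemma \ref{lem:typical}(i), there is $M'$ such that the $R$-segments of Euclidean diameter more than $M'R$ have expected total cost at most $\E T/10$, provided that $R/r$ and $N/R$ are large. Let $\mathcal T$ be the set of times $t$ such that $[t,t+3\Theta]$ lies in one of the other $R$-segments, and the points $\gamma(t+i\Theta)$, $0\le i\le3$, lie in good $\rho$-cubes $Q_{v_i}$. If $R/r$ is a large constant, then \eqref{eq:number} and (a) give $\E|\mathcal T|\ge\E T/2$. At least $|\mathcal T|/\Theta$ distinct cubes occur as $Q_{v_0}$, and we select one time $t$ for each of them.

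For a selected $t$, call a triple of oriented pairs $f_i=(x_i,y_i)$, $1\le i\le3$, \emph{admissible} if
\begin{itemize}
\item $x_1\in Q_{v_0}$, and $y_i\in Q_{v_i}$ for $i=1,2,3$;
\item $(y_i,x_{i+1})$ is an isolated pair in $\cP(I_i)$ for $i=1,2$.
\end{itemize}
These triples form a set of volume at least $r^{6d}$. The blocks of $5^d$ cubes around $v_0,\dots,v_3$ have $T$-diameter at most $\Theta/100$, so they are disjoint. Hence $r\le|f_i|<Kr$ for a suitable constant $K$. The admissible triples for all selected times therefore have total intensity at least $c|\mathcal T|/\Theta$.

Add an admissible triple to $\cE$, and continue to write $T$ for the old distance. The route through $f_1,f_2,f_3$ costs at most $T-2.96\,\Theta$. The function $\phi=T(0,\cdot)$ is constant across old edges and changes at rate at most $1$ along walks. Across each $f_i$ it increases by an amount in $[0.98\,\Theta,1.02\,\Theta]$. So a path from $0$ to $Ne_1$ that does not cross all three edges forwards costs at least $T-2.04\,\Theta$. A path that crosses them in a different order must decrease $\phi$ by at least $\Theta$ along its walks, and costs at least $T-3.06\,\Theta+2\Theta$.

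Thus every new geodesic crosses $f_1,f_2,f_3$ in this order, and $\nabla_{f_2}\ge\Theta/2$ in the new configuration. Between these edges it follows old geodesics joining isolated pairs, so these two pieces are $r$-segments. They still lie in $\cP(I_1)$ and $\cP(I_2)$, since the added edges have length at least $r$.

By the Mecke formula, $\cE$ contains on average at least $c\,\E T/\Theta$ triples that are admissible for the configuration from which they are removed. In each of them, $f_2$ is an edge as in the statement, and $f_2$ determines $f_1$ and $f_3$. As $\Theta\le Cm(r)$, the lemma follows.
\end{proof}

Write $\arg V\in[0,\pi/2]$ for the angle between $V$ and the first axis.

\begin{lemma}\label{lem:energy}
For all $M$ and $\delta,\eps>0$ there is $k_0$ such that, for all but at most $k_0$ scales $r\ge2s$, some $\varphi$ satisfies $\Pi_r(\{V:|\arg V-\varphi|>\eps\})\le4\delta$.
\end{lemma}

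\begin{proof}
Put $S_r=\E\sum_\sigma|V_r(\sigma)|$, where the sum runs over the $r$-segments. Since $A_r(\sigma)\le\tau|\sigma\cap W|$, \eqref{eq:number} at scale $s$ gives $S_r\le C\E T$. Let $r\le r'$, and let $\sigma'$ be an $r'$-segment. An edge of $\sigma'$ can be avoided by replacing only the $r$-segment that contains it. Hence
\begin{equation}\label{eq:subadd}
V_{r'}(\sigma')\le\sum_{\sigma\subseteq\sigma'}V_r(\sigma)\quad\text{in each coordinate},
\end{equation}
and $S_r$ is nonincreasing in $r$.

Suppose that the conclusion fails at $r$. Let $\varphi$ be the least angle with $\Pi_r(\arg V\le\varphi)\ge2\delta$. Then also $\Pi_r(\arg V>\varphi+\eps)\ge2\delta$. Moreover,
\[
\Pi_r\big(|V|<c_1m(r)\big)\le C\eta^d+CM^d\pi_*(\eta r,c_1m(r))\le\delta
\]
for suitable $\eta$ and $c_1$, by (c). So Lemma \ref{lem:insert} applies to the disjoint sets
\[
I_1=\{\arg V\le\varphi,\ |V|\ge c_1m(r)\},\qquad I_2=\{\arg V>\varphi+\eps,\ |V|\ge c_1m(r)\}.
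\]
Each edge counted there gives two consecutive $r$-segments within one $Kr$-segment. Since $I_1\cap I_2=\emptyset$, different edges give disjoint pairs. By \eqref{eq:angle}, adding the two vectors of a pair lowers the sum of their norms by at least $cm(r)$. With \eqref{eq:subadd}, this gives $S_r-S_{Kr}\ge c\,\E T$ for $N\ge Kr$. The set of such scales $r$ does not depend on $N$. Summing over it and letting $N\to\infty$ shows that it has at most $(C/c)\log_2K$ elements.
\end{proof}

\subsection{The proof of Theorem \ref{thm:C1}}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $\lambda$ and $L\ge1$ from Lemma \ref{lem:UI}. Take $M,\delta,K_1$ from Lemma \ref{lem:typical}, applied with $\eps/L$. By \eqref{eq:number} and (a), we may enlarge $K_1$ so that $Lm(s)\E\#\{r\text{-segments}\}\le\eps\E T$ for $K_1s\le r\le N$.

Apply Lemma \ref{lem:energy} to the profile $b$. It gives a constant $K_2$, a scale $r\in[K_1s,K_2s]$ and an angle $\varphi$ such that $I=\{|\arg V-\varphi|>\eps\}$ satisfies $\Pi_r(I)\le\delta/2$ under $b$. The threshold $\tau$ is the same for $b$ and $b'$. The two processes can be coupled so that their edges meeting $B(0,Mr)$ agree, except with probability $C(MK_2)^dh$. So for small $h$ we have $\Pi_r(I)\le\delta$ under $b'$ as well.

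Let $N\ge K_1K_2s$, and consider either profile. Let $\mathcal S$ be the union of the three families in Lemma \ref{lem:typical}. By that lemma, \eqref{eq:trunc} and \eqref{eq:costcount},
\[
\Big|\Big(\E T,\ \E\sum_{e\in W}\nabla_e\Big)-\E\sum_{\sigma\notin\mathcal S}V_r(\sigma)\Big|\le9\eps\,\E T.
\]
The last expectation lies in the convex cone $\{|\arg V-\varphi|\le\eps\}$. Hence $\arctan a_b(s,N)$ and $\arctan a_{b'}(s,N)$ are both within $C\eps$ of $\varphi$. Since $a_b$ and $a_{b'}$ are bounded independently of $\eps$, they differ by at most $C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Given $\eps$, take $K,h$ from Proposition \ref{prop:local}. Let $\beta,\beta'\in[\beta_-,\beta_+]$ with $0<|\beta-\beta'|\le h$, and let $N=2^n$. Let $b_k$ equal $\beta$ on $[1,2^k)$ and $\beta'$ elsewhere. Let $b_{k,u}$ be obtained from $b_k$ by putting the value $u$ on $[2^k,2^{k+1})$. By Lemma \ref{lem:russo},
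\[
\log\E_{b_{k+1}}T-\log\E_{b_k}T=\int_\beta^{\beta'}a_{b_{k,u}}(2^k,N)\,\frac{du}u.
\]
Sum this over $k<j$, where $2^j=N/K$. In this range, $a_{b_{k,u}}(2^k,N)$ is within $\eps$ of $a_\beta(2^k,N)$. We have $b_0\equiv\beta'$. By (a) and (d), both $\E_{b_j}T$ and $\E_\beta T$ are within a factor $C_K$ of $m(2^j)$, which is the same for these two profiles. Put
\[
\bar a_n(\beta)=\frac1{n\log2}\sum_{k<n}a_\beta(2^k,2^n).
\]
Dividing by $\log N$ and using Corollary \ref{cor:theta} and $a_\beta\le C$, we get
\[
\limsup_{n\to\infty}\Big|\frac{\theta(\beta)-\theta(\beta')}{\log\beta'-\log\beta}-\bar a_n(\beta)\Big|\le2\eps.
\]
As $\eps$ is arbitrary, $\bar a_n(\beta)$ converges to some $\bar a(\beta)$. The difference quotients converge to $\bar a(\beta)$ as $\beta'\to\beta$, uniformly in $\beta$. Thus $\theta$ is differentiable on $(\beta_-,\beta_+)$, with $\theta'(\beta)=-\bar a(\beta)/\beta$. The function $\bar a$ is a locally uniform limit of continuous functions, so it is continuous.

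It remains to show that $\bar a>0$. Take $s=\lambda=1$, and take $M,\delta$ from Lemma \ref{lem:typical} with $\eps=1/4$. Parts (i) and (ii) force $\Pi_r([0,\infty)^2)>\delta$ for all large $r$, since otherwise $\E T\le\E T/2$. Lemma \ref{lem:insert} with $I_1=I_2=[0,\infty)^2$ then gives constants $K',c>0$ such that $\sum_{r\le2^k<K'r}a_\beta(2^k,N)\ge c$ for all large $r\le N/K'$. Averaging over $r$ gives $\bar a(\beta)>0$. The interval $[\beta_-,\beta_+]$ was arbitrary.
\end{proof}

\subsection{Proof of the uniform bounds}\label{sec:aux}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Any two $r$-cubes in $Q_0^{Kr}$ are linked by a chain of at most $K$ touching cubes, and the diameters of distinct cubes are independent. Hence
\begin{equation}\label{eq:chain}
\E\exp\big(\Delta_0^{Kr}/m(r)\big)\le K^{2d}2^K,\qquad m(Kr)\le CKm(r).
\end{equation}
Our task is to compare $m(r)$ with a quantile of $X_0^r$.

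\textbf{Part (A): quantiles grow.} Choose $q(r)$ with $\p(X_0^r<q(r))\le p_0\le\p(X_0^r\le q(r))$. By comparison with the constant profile $\beta_+$, it is bounded below on every bounded range of scales. Lemma \ref{lem:peierls} gives, uniformly in $r$ and for each fixed $\lambda$,
\begin{equation}\label{eq:arms}
\pi(r,Kr/2,cKq(r))\le Ce^{-cK},\qquad\lim_{K\to\infty}\pi_*(Kr,\lambda q(r))=0.
\end{equation}
The second statement uses that the lattice model with parameter $\beta_+$ is locally finite. Given $p>0$, choose first $K$, then $\eta$, and then $K'\ge K$. Lemma \ref{lem:split} and \eqref{eq:arms} give
\begin{equation}\label{eq:growth}
\p\big(X_0^R<2\min\{q(R/K),q(R/K')\}\big)<p\qquad\text{for all }R\ge K'.
\end{equation}
For $p=p_0$ this implies $q(R)\ge2\min\{q(R/K),q(R/K')\}$. Put $\ell(r)=\inf_{r'\ge r}q(r')$. It follows that $\ell(1)\ge c$, that $\ell(K'r)\ge2\ell(r)$, and that $\ell(R)=q(R')$ for some $R'\in[R,K'R)$. In particular, there is $\alpha>0$ with
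\begin{equation}\label{eq:ell}
\ell(R)\ge c(R/r)^\alpha\ell(r)\qquad(r\le R).
\end{equation}
Since $\Delta_0^{Kr}\ge T(0,Kre_1)$, \eqref{eq:arms} and \eqref{eq:chain} also give $\ell(r)\le Cm(r)$.

\textbf{Part (B): from crossings to diameters.} Let $r\ge L\ge8$ and $\rho=r/L$. Let $E_{r,t}(y,z)$ be the event that a path of cost at most $t$, with edges shorter than $r$, joins $B(y,2\rho)$ to $B(z,2\rho)$ inside $B(y,|y-z|+2\rho)$. Its probability depends on $y,z$ only through $|y-z|$. We claim that there is $\eps_L>0$ such that the condition
\begin{equation}\label{eq:cond}
\p(E_{r,t}(y,z))\ge1-\eps_L\qquad\text{whenever }|y-z|\le r/2
\end{equation}
implies $m(r)\le C(\log L)^2(t+m(\rho))$, with $C$ independent of $L$.

Within distance $C\rho$ of each $\rho$-cube in $Q_0^r$, pick a point $y_0\in Q_0^r$ at distance at least $4\rho$ from the boundary. Move from it to the center in steps of half the current distance to the boundary, shortening the last step. This gives $O(\log L)$ points with $B(y_i,|y_{i+1}-y_i|+2\rho)\subseteq Q_0^r$. Let $E$ be the event that $E_{r,t}(y_i,y_{i+1})$ holds for all steps of all these chains. On $E$ we have $\Delta_0^r\le C\log L\,(t+\max_v\Delta_v^\rho)$, where the maximum is over the subcubes and satisfies $\|\max_v\Delta_v^\rho\|_\psi\le Cm(\rho)\log L$. If $\eps_L$ is small, then $\|\Delta_0^r\one_{E^c}\|_\psi\le2m(\rho)$, by \eqref{eq:chain} and Cauchy--Schwarz. This proves the claim.

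Call $r$ \emph{steep} if $m(r/L)\le L^{-\alpha/2}m(r)$. Fix a large $L$, on which constants may now depend. By the claim,
\begin{equation}\label{eq:steep}
\text{if $r$ is steep and \eqref{eq:cond} holds, then }m(r)\le Ct.
\end{equation}

\textbf{Part (C): the ratio $m/\ell$ is bounded.} It suffices to bound $m(R)/\ell(R)$ at large scales $R$ where it is at least as big as at all smaller scales. For such $R$ and all $r\le R$,
\begin{equation}\label{eq:record}
m(r)/m(R)\le\ell(r)/\ell(R)\le C(r/R)^\alpha,
\end{equation}
with the constant from \eqref{eq:ell}. In particular, $R$ is steep if $L$ was chosen large enough. Put $t=2\ell(R)$, let $K$ be a large constant, and put $\eta=cK^{-d}$ with $c$ small. Since $\p(X_0^{R'}<t)\ge p_0$, Lemma \ref{lem:split} at scale $R'$ shows that one of the following two cases holds.

\emph{Case 1: $\pi(\rho,R/2,t)\ge\eta$, where now $\rho=R/K$.} Put $n=C\ell(R)/\ell(\rho)\ge cK^\alpha$. By Lemma \ref{lem:peierls}, except with probability $\eta/2$, all paths from $B(0,\rho)$ of cost at most $t$ visit at most $n$ of the $\rho$-cubes. Fix $u\le R/2$, and stop the crossing when it is first outside $B(0,u)$. A union bound gives a point $z$ with $|z|=u$ for which the following event $H$ has probability at least $cK^{-2d}$: some path of cost at most $t$, with edges shorter than $\rho$ and visiting at most $n$ cubes, joins $B(0,\rho)$ to $B(z,2\rho)$ inside $B(0,u+\rho)$.

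Put $t'=t+\sqrt n\,m(\rho)(\log K)^2$, and suppose that $\p(E_{R,t'}(0,z))<1-\eps_L$. Let $F$ be the event that $E_{R,t'}(0,z)$ fails and that all $\rho$-cubes meeting $B(0,R)$ have $\Delta_v\le Cm(\rho)\log K$. Then $\p(F)\ge\eps_L/2$ for large $K$. Group the edges shorter than $\rho$ by the cube containing their midpoint, and put all other edges in one more group. The groups are independent.

Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal} implies the following. If $\p(F)\p(H)>e^{-a^2/4}$, then there is $\omega\in H$ such that, for any $n'$ groups, some $\omega'\in F$ differs from $\omega$ in at most $a\sqrt{n'}$ of them. Take $a=C\sqrt{\log K}$, and take the at most $3^dn$ groups used by the path in $\omega$. Follow this path in $\omega'$. On reaching an edge of a changed group, go instead to the end of the last edge of the path from that group. This is possible within the $3^d$ surrounding cubes, at cost at most $Cm(\rho)\log K$. For large $K$, the repaired path shows that $\omega'\in E_{R,t'}(0,z)$, a contradiction.

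So \eqref{eq:cond} holds for $(R,t')$. By \eqref{eq:steep} and \eqref{eq:record},
\[
m(R)\le Ct'\le C\ell(R)+CK^{-\alpha/2}(\log K)^2m(R).
\]
We fix $K$ so large that this gives $m(R)\le C\ell(R)$.

\emph{Case 2: $\pi_*(\eta R,t)\ge\eta$.} Suppose that $S$ of the scales $RL^{-j}$, $0\le j<J$, are steep. By \eqref{eq:chain} and \eqref{eq:record}, $(CL)^{-S}L^{-\alpha J/2}\le CL^{-\alpha J}$, so $S\ge cJ-C$. We claim that, for any fixed $\eps'>0$ and a large enough constant $J$, one of these steep scales $r$ satisfies
\begin{equation}\label{eq:high}
\pi(r/L,r/2,t)\ge1-\eps'.
\end{equation}

Suppose not. Let $H_r$ be the event that the crossing in \eqref{eq:high} does not exist, and that no edge of length at least $r/L$ has an endpoint in $B(0,r)$. This event is decreasing and has probability at least $p=\eps'e^{-CL^d}$. It prevents paths from $0$ of cost at most $t$ from leaving $B(0,r)$. It is determined by the edges that have an endpoint in $B(0,r)$ and an endpoint outside $B(0,r/(2L))$.

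Choose $k$ steep scales below $\eta R$ whose successive ratios are at least $A$. Delete all edges that join $B(0,r')$ to $B(0,r/(2L))^c$ for some chosen scales $r'<r$. The probability that anything is deleted tends to zero as $A\to\infty$. After the deletion, the $k$ events $H_r$ are independent and still have probability at least $p$. Choosing $k$, then $A$, then $J$ large gives $\pi_*(\eta R,t)\le(1-p)^k+o(1)<\eta$. This contradiction proves the claim.

For each $u\le r/2$, the crossing event in \eqref{eq:high} is contained in a union of at most $CL^d$ increasing events $E_{r,t}(0,z)$ with $|z|=u$, all of the same probability. By the Harris--FKG inequality, each fails with probability at most $(\eps')^{1/(CL^d)}$. For small $\eps'$ this is \eqref{eq:cond}. By \eqref{eq:steep} and \eqref{eq:chain}, $m(R)\le CL^Jm(r)\le C'\ell(R)$.

\textbf{Part (D): conclusion.} We have shown that $m\asymp\ell$. The two-sided bound in (a) now follows from \eqref{eq:ell} and \eqref{eq:chain}. Given $\lambda$, choose $K$ with $m(r)\ge\lambda m(r/K)$ for all $r\ge K$. Then \eqref{eq:chain} gives (b) for $r\ge K$, while for $r<K$ the variable $\Delta_0^r/m(r)$ is bounded. Statement (c) follows from \eqref{eq:arms}, \eqref{eq:growth} and \eqref{eq:chain} at large scales, and from comparison with $\beta_+$ at bounded scales. Statement (d) follows from $T\le\Delta_0^N$, (c) and Lemma \ref{lem:peierls}.

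Finally, follow a shortest path in $G_r$, which is independent of the variables $\Delta_v^r$. This gives
\[
m(Kr)\le C\,\E T(0,Kre_1)\le Cm(r)\big(\E_{\beta_-}D(0,Ke_1)+1\big).
\]
The right side is $o(K)m(r)$ by \eqref{eq:theta}, because $\theta(\beta_-)<1$.
\end{proof}

\end{document}
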